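\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\bar e}
\newcommand{\g}{\bar g}
\newcommand{\N}{\bar N}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cV}{{\cal V}}
\newcommand{\pd}{\partial}

\begin{document}

\title{Doubly Coupled Matter without the Boulware-Deser Ghost\\ in Massive Gravity and Multi-Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple scalar and gauge fields to both metrics of massive gravity and bi-gravity, using the volume element of the composite vielbein $e+\alpha\e$ but contracting indices with $g-\alpha^2\g$. For every dRGT potential, this coupling has both the primary and the secondary constraint that remove the Boulware-Deser ghost, to all orders and with no additional fields. The result holds for metrics and for unconstrained vielbeins, and extends to multi-gravity on trees. We also determine all scalar kinetic terms that can be made ghost-free by adding higher powers of $\pd\phi$.
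\end{abstract}

\maketitle

\section{Introduction and Summary}

The potentials of de Rham, Gabadadze and Tolley (dRGT) \cite{dRGT} allow two metrics to interact without the Boulware-Deser ghost \cite{BD,HR1,HR2,HR3,HRviel}. The ghost generally returns when the kinetic term of a matter field involves both metrics \cite{YDT,dRHR}. The best studied candidate for avoiding it is minimal coupling to the composite vielbein $e+\alpha\e$ \cite{dRHR,NM}, which is ghost-free in the decoupling limit. Hinterbichler and Rosen \cite{Note} argued that, with unconstrained vielbeins, this coupling has a primary constraint to all orders. They did not establish the secondary constraints, and de Rham and Tolley \cite{dRT} found that the ghost reappears once the spatial rotations of the vielbein are eliminated.

Later work singled out the composite metric among effective metrics to which all matter couples minimally \cite{Huang,Heis,Matas,MN}. Its ghost has been removed by breaking Lorentz invariance \cite{partial} or by adding a further massive spin-2 field \cite{LSM}. The closest precedents for an exact coupling with an arbitrary potential are scalar-dependent mass parameters \cite{MV} and the DBI scalars of \cite{DBI1,DBI2}, which enter through the replacement $\g\to\g+\pd\phi\,\pd\phi$.

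In this work we keep the volume element of the composite vielbein and change the metric that contracts the indices. This gives a Lorentz invariant double coupling for any gauged sigma model with a potential, including the bosonic sector of the Standard Model. We show that it has both constraints, for every dRGT potential in $D\geq3$ dimensions. The secondary constraint comes from a more general fact: for covariant first-derivative couplings of scalars and gauge fields, it exists whenever the Hamiltonian is linear in the lapses after all other auxiliary fields are eliminated.

We then classify the kinetic terms of a scalar, without assuming an effective metric and allowing arbitrary corrections of higher order in $\pd\phi$. For each potential with a non-zero graviton mass, those that admit a ghost-free completion form a two-parameter family. The new coupling is the only one that needs no corrections. For a generic potential the composite metric is not in the family, so no such corrections can cure it.

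\section{The Matter Coupling}
\label{sec:coupling}

Take two metrics $g$ and $\g$, each with an Einstein-Hilbert term. Their interaction Lagrangian is $-\cV$, with
\be
\cV=\sqrt{-g}\,\sum_{n=0}^D\beta_n\,\sigma_n(S)\,,\qquad S=\sqrt{g^{-1}\g}\,,
\label{pot}
\ee
where the $\sigma_n$ are the elementary symmetric polynomials and the $\beta_n$ are arbitrary. The square root is $S=e^{-1}\e$, for vielbeins obeying
\be
e_\mu\cdot\e_\nu=e_\nu\cdot\e_\mu\,,
\label{sym}
\ee
with the dot denoting the Lorentz product. As usual we assume that the eigenvalues of $S$ satisfy $\lambda_\mu+\lambda_\nu\neq0$ for $\mu\neq\nu$, so that \eqref{sym} fixes the relative Lorentz frame as an analytic function of the metrics.

For a constant $\alpha$, define
\be
h_{\mu\nu}=g_{\mu\nu}-\alpha^2\g_{\mu\nu}\,,\qquad
\rho_\pm=\det(e\pm\alpha\e)=\sqrt{-g}\,\sum_n(\pm\alpha)^n\sigma_n(S)\,.
\ee
The coupling we propose is
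\be
{\cal L}_m=-\rho_+\left[\frac12\,G_{ab}(\phi)\,h^{\mu\nu}D_\mu\phi^aD_\nu\phi^b
+\frac14\,k_{rs}(\phi)\,h^{\mu\rho}h^{\nu\sigma}F^r_{\mu\nu}F^s_{\rho\sigma}+U(\phi)\right].
\label{Lm}
\ee
Here $h^{\mu\nu}$ is the inverse of $h_{\mu\nu}$, $D_\mu$ is the gauge covariant derivative and $F^r_{\mu\nu}$ is the field strength. The positive matrices $G$ and $k$ and the potential $U$ are restricted only by gauge invariance.

We work where $\rho_\pm>0$ and the time slices are spacelike for $g$, $\g$ and $h$. For $|\alpha|<1$ this region contains $\g=g$, and the matter kinetic terms have the usual signs throughout it. Exchanging the two metrics gives a mirror family. The coupling is physically distinct from minimal coupling to either metric: around $\g=g$, transverse traceless perturbations couple to matter through $(\delta g-\alpha^2\delta\g)/(1-\alpha^2)$, so the relative strength of the massive and massless graviton vertices varies with $\alpha$.

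We pass to the Hamiltonian using the lapses $N,\N$, shifts $N^i,\N^i$ and spatial metrics $\gamma_{ij},\bar\gamma_{ij}$, and we write $w^i=N^i-\N^i$. Because $h$ is linear in the two metrics, its spatial metric and shift are
\be
q_{ij}=\gamma_{ij}-\alpha^2\bar\gamma_{ij}\,,\qquad \tilde N^i=\N^i+q^{ij}\gamma_{jk}w^k\,.
\ee
Its lapse $\tilde N$ follows from $\det h=\det g\,\det(1-\alpha^2S^2)$, which factorizes:
\be
\tilde N^2\det q=\rho_+\rho_-\,.
\label{factor}
\ee

In \eqref{Lm}, the squares of $D_0\phi-\tilde N^iD_i\phi$ and $F_{0j}-\tilde N^iF_{ij}$ are multiplied by $\rho_+/\tilde N^2=\det q/\rho_-$. The Legendre transform inverts this factor. With momenta $\pi_a$ and $E^i_r$, the matter Hamiltonian is therefore
\be
\cH_m=\rho_-K+\rho_+W+\tilde N^iJ_i\,,
\label{Hm}
\ee
where
\begin{align}
K&=\frac{G^{ab}\pi_a\pi_b+k^{rs}q_{ij}E^i_rE^j_s}{2\det q}\,,\qquad\qquad J_i=\pi_aD_i\phi^a+E^j_rF^r_{ij}\,,\nonumber\\
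W&=\frac12G_{ab}\,q^{ij}D_i\phi^aD_j\phi^b+\frac14k_{rs}\,q^{ik}q^{jl}F^r_{ij}F^s_{kl}+U\,.
\end{align}
We omit the Gauss constraints, which commute with all the gauge invariant quantities below.

None of $K$, $W$ and $J_i$ contains a lapse or a shift, and $\rho_\pm$ are themselves dRGT potentials. Let $\cR,\cR_i$ and $\bar\cR,\bar\cR_i$ be the usual constraint functions of the two Einstein-Hilbert terms. The full Hamiltonian density is
\be
\cH=N\cR+\N\bar\cR+\N^i\cD_i+w^i{\cal P}_i+\hat\cV\,,
\label{Hfull}
\ee
where $\cD_i=\cR_i+\bar\cR_i+J_i$ and ${\cal P}_i=\cR_i+\gamma_{ij}q^{jk}J_k$, and $\hat\cV$ is the potential \eqref{pot} with coefficients
\be
\hat\beta_n=\beta_n+\alpha^nW+(-\alpha)^nK\,.
\ee
As a function of the lapses and shifts, \eqref{Hfull} has exactly the form of the Hamiltonian without matter.

The relative shift is fixed by its own equation,
\be
{\cal P}_i+\frac{\pd\hat\cV}{\pd w^i}=0\,.
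\label{shift}
\ee
As in the vacuum theory, we work where $\pd^2\hat\cV/\pd w^i\pd w^j$ is invertible. At $\g=g$ this matrix is proportional to $\gamma_{ij}\sum_n\binom{D-2}{n-1}\hat\beta_n$. The sum is the combination that sets the Fierz-Pauli mass, so invertibility holds generically.

Eliminating $w^i$ leaves a Hamiltonian linear in the lapses \cite{HR1,HR2,HRviel}. We recall the vielbein argument \cite{HRviel,dRT}, in a form valid for any dimension, any coefficients and any signs of the $\lambda_\mu$. Write $e_0=Nn+N^ie_i$ and $\e_0=\N\bar n+\N^i\e_i$, where the unit normals $n$ and $\bar n$ are determined by the spatial legs $e_i$ and $\e_i$. The $ij$ components of \eqref{sym} involve only these legs, and the $0i$ components read
\be
(e_i\cdot\e_j)\,w^j=\N\,\bar n\cdot e_i-N\,n\cdot\e_i\,.
\label{plane}
\ee
Start from a solution of \eqref{shift}, hold the spatial legs fixed, and vary $(N,\N,w^i)$ within the linear space \eqref{plane}. Then \eqref{sym} continues to hold.

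On \eqref{sym} the potential is stationary under relative Lorentz transformations, since its variation is the trace of an antisymmetric generator with a polynomial in the symmetric matrix $\e e^{-1}$. Its derivatives with respect to $N$, $\N$ and $w^i$ may thus be taken at fixed spatial legs. The potential is a sum of wedge products, linear in $e_0$ and $\e_0$, so these derivatives depend on the spatial legs alone. They are constant on \eqref{plane}, and \eqref{shift} remains satisfied there.

A null vector of $e_i\cdot\e_j$ would now be a null vector of $\pd^2\hat\cV/\pd w\,\pd w$, so \eqref{plane} can be solved for $w^i$. It gives the locally unique solution of \eqref{shift} as a linear function of the lapses, and on this solution $\hat\cV$ is linear as well. Hence
\be
\cH=N\cC+\N\bar\cC+\N^i\cD_i\,,
\label{Hred}
\ee
with $\cC$ and $\bar\cC$ functions of the canonical variables only. No auxiliary field remains inside them. Diffeomorphism invariance accounts for $\cD_i$ and for one combination of $\cC$ and $\bar\cC$. The other combination is the additional primary constraint.

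As an example, take a single homogeneous scalar and scale factors $a$ and $\bar a$. Then \eqref{Hm} is
\be
\cH_m=(N-\alpha\N)\,\frac{\pi^2}{2(a+\alpha\bar a)^{D-1}}+(N+\alpha\N)\,(a+\alpha\bar a)^{D-1}\,U\,.
\ee
The kinetic and potential energies multiply different linear combinations of the lapses. The effective lapse $\tilde N$ is the geometric mean of the two and is not itself linear.

\section{The Secondary Constraint}
\label{sec:secondary}

The argument of this section applies to more than \eqref{Lm}. Let $L$ be any covariant and gauge invariant function of $g$, $\g$, $\phi$, $D_\mu\phi$ and $F_{\mu\nu}$, representing the whole Lagrangian apart from the Einstein-Hilbert terms. Suppose that the matter velocities and $w^i$ can be solved for, and that the resulting Hamiltonian is linear in the lapses. We show that there is then a secondary constraint. For potentials without doubly coupled matter, results of this kind were obtained in \cite{ST,CNP}, and the constraint algebra of bi-gravity was computed in \cite{HR3,HL}.

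Let $H=\pi_aD_0\phi^a+E^j_rF^r_{0j}-L$, so that
\be
\cH=N\cR+N^i\cR_i+\N\bar\cR+\N^i\bar\cR_i+H\,.
\ee
By covariance, adding the same vector $v^i$ to both shifts adds $v^iJ_i$ to $H$, and $H$ is homogeneous of degree one in the lapses and shifts. The reduced Hamiltonian thus has the form \eqref{Hred}. Differentiating it with respect to $\cR_i$, and using stationarity in $w^i$, gives
\be
w^i=Ns^i+\N\bar s^i\,,\qquad s^i=\frac{\pd\cC}{\pd\cR_i}\,,\quad \bar s^i=\frac{\pd\bar\cC}{\pd\cR_i}\,.
\label{wsol}
\ee

We write $X[\xi]=\int d^{D-1}x\,\xi X$ and $\langle\xi,\zeta\rangle_i=\xi\pd_i\zeta-\zeta\pd_i\xi$. Recall that $\{\cR[\xi],\cR[\zeta]\}=\int\langle\xi,\zeta\rangle_i\gamma^{ij}\cR_j$, and that $\cR_i$ generates spatial diffeomorphisms of $\gamma_{ij}$ and its momentum. First treat all lapses and shifts as fixed functions. Terms with no derivative on $\xi$ or $\zeta$ cancel by antisymmetry, leaving
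\be
\{\cH[\xi],\cH[\zeta]\}=\int\langle\xi,\zeta\rangle_i\,\Sigma^i\,,
\label{HH}
\ee
with
\begin{align}
\Sigma^i&=\left[NN^i\cR+(N^2\gamma^{ij}+N^iN^j)\cR_j+2\gamma_{jk}N^k\frac{\pd H}{\pd\gamma_{ij}}\right]+[\text{barred}]-T^i\,,\label{Sigma1}\\
T^i&=\frac{\pd L}{\pd(\pd_i\phi^a)}\,D_0\phi^a+\frac{\pd L}{\pd(\pd_iA^r_j)}\,F^r_{0j}\,.
\end{align}
The first two terms in the square bracket are the gravitational brackets. The third comes from the bracket of $H$ with $\cR_i$, and $T^i$ comes from the bracket of $H$ with itself.

Now $L$ is invariant under the unimodular linear transformation that acts on each lower index as $\delta X_0=0$, $\delta X_i=\epsilon_iX_0$. Applying it to $g^{00}$, $g^{0j}$ and $g_{ij}$ gives
\be
\delta N=-\epsilon_iNN^i\,,\qquad \delta N^j=-\epsilon_i(N^2\gamma^{ij}+N^iN^j)\,,\qquad
\delta\gamma_{ij}=(\epsilon_i\gamma_{jk}+\epsilon_j\gamma_{ik})N^k\,,
\ee
and likewise for $\g$. The variations of $D_i\phi$ and $F_{ij}$ contribute $\epsilon_iT^i$ to $\delta L$. Derivatives of $L$ with respect to the metric variables are minus those of $H$. Using $\delta L=0$ to eliminate $T^i$ from \eqref{Sigma1}, we obtain
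\be
\Sigma^i=\left[NN^i\frac{\pd\cH}{\pd N}+(N^2\gamma^{ij}+N^iN^j)\frac{\pd\cH}{\pd N^j}\right]+[\text{barred}]\,.
\label{Sigma2}
\ee

Next set $\N^i=0$ and substitute \eqref{wsol} for $N^i$. Since $\cH$ is stationary in $N^i$, this can be done before or after taking the bracket. We have $\pd\cH/\pd N=\cC$, $\pd\cH/\pd N^j=0$ and $\pd\cH/\pd\N^j=\cD_j$, so
\be
\Sigma^i=N(Ns^i+\N\bar s^i)\,\cC+\N^2\bar\gamma^{ij}\cD_j\,.
\ee
Take $N$ and $\N$ to be arbitrary constants. The coefficients of $N^2$, $\N^2$ and $N\N$ in \eqref{HH} give
\begin{align}
\{\cC[\xi],\cC[\zeta]\}&=\int\langle\xi,\zeta\rangle_i\,s^i\,\cC\,,\label{CC}\\
\{\bar\cC[\xi],\bar\cC[\zeta]\}&=\int\langle\xi,\zeta\rangle_i\,\bar\gamma^{ij}\cD_j\,,\\
\{\cC[\xi],\bar\cC[\zeta]\}-\{\cC[\zeta],\bar\cC[\xi]\}&=\int\langle\xi,\zeta\rangle_i\,\bar s^i\,\cC\,.\label{mixed}
\end{align}

The differences $\cC-\cR$ and $\bar\cC-\bar\cR$ are algebraic functions of $\cR_i$, $\gamma$, $\bar\gamma$, $\phi$, $D_i\phi$, $F_{ij}$, $\pi$ and $E$. Every bracket among these quantities, $\cR$ and $\bar\cR$ has at most one derivative of a delta function. The mixed bracket is therefore of the form $\int(\xi\zeta\,\Omega+\xi\pd_i\zeta\,\Omega^i)$, and \eqref{mixed} fixes $\Omega^i$:
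\be
\{\cC[\xi],\bar\cC[\zeta]\}=\int\left(\xi\zeta\,\Omega+\xi\pd_i\zeta\,\bar s^i\,\cC\right).
\ee
Brackets with $\cD_i$ vanish weakly, since it generates spatial diffeomorphisms up to a gauge transformation. On the constraint surface we are left with
\be
\dot\cC\approx\N\,\Omega\,,\qquad \dot{\bar\cC}\approx-N\,\Omega\,.
\ee
The function $\Omega$ contains no lapse or shift, and $\Omega\approx0$ is the secondary constraint.

For \eqref{Lm} we can check that $\Omega$ is independent of the other constraints. Expand around a background with $\phi$ at a stationary point $\phi_0$ of $U$ and no gauge fields. Then $K$, $J_i$ and $W-U(\phi_0)$ are of second order in the matter fluctuations. The linearized constraints are those of pure bi-gravity with coefficients $\beta_n+\alpha^nU(\phi_0)$, where $\Omega$ is known to be an independent condition \cite{HR3,HL}.

The two spatial metrics and their momenta have $2D(D-1)$ components. Diffeomorphisms remove $2D$ of them, and the extra pair of constraints removes two more. This leaves $D^2-2D-1$ gravitational degrees of freedom, or $2+5$ in four dimensions, with no room for the Boulware-Deser mode.

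\section{Vielbein and Metric Formulations}

So far we have imposed \eqref{sym}. Suppose instead that the vielbeins are unconstrained, as in \cite{Note}, with $\rho_+=\det(e+\alpha\e)$. The square bracket in \eqref{Lm}, which we call $\ell$, involves the vielbeins only through $g$ and $\g$. The relative Lorentz frame thus enters the action only through
\be
-\det e\,\sum_n(\beta_n+\alpha^n\ell)\,\sigma_n(e^{-1}\e)\,.
\ee
This is stationary on \eqref{sym} for any value of $\ell$. The symmetry condition therefore solves the Lorentz equations in the presence of matter, and on this branch the two formulations are the same theory. We make no claim about other branches.

This also shows how the obstruction of \cite{dRT} is avoided. The spatial metric of $e+\alpha\e$ contains the cross term $e_{(i}\cdot\e_{j)}$. Through it the matter stress sources the relative rotations, which then depend on the lapses. There is no cross term in $q_{ij}$.

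\section{General Scalar Couplings}
\label{sec:class}

We now ask which kinetic terms are possible for a single scalar. Consider
\be
L=-\sqrt{-g}\,\left(V+Q_2+Q_4+\cdots\right),\qquad V=\sum_n\beta_n\sigma_n(S)\,,
\label{general}
\ee
where $Q_k$ is of degree $k$ in $\pd\phi$. We take the sum to be analytic near $S=1$, $\pd\phi=0$, and built from $S$ and $\pd\phi$ by contractions with $g$. We assume $\sum_n\binom{D-2}{n-1}\beta_n\neq0$, so that the graviton is massive. Unconstrained vielbein couplings, such as that of \cite{Note}, take this form once the relative Lorentz frame is integrated out.

For $g=\eta$ and $S={\rm diag}(\lambda_\mu)$, set $x_0=-\dot\phi^2$ and $x_i=(\pd_i\phi)^2$. The available contractions are $\sum_\mu\lambda_\mu^k$ and $\sum_\mu\lambda_\mu^kx_\mu$. Hence
\be
Q_2=\frac12\sum_\mu z_\mu(\lambda)\,x_\mu\,,\qquad Q_4=\sum_{\mu,\nu}f_{\mu\nu}(\lambda)\,x_\mu x_\nu\,,
\ee
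and both are symmetric under permutations of all $D$ labels, including $0$. These diagonal values determine $Q_2$ and $Q_4$ by covariance and analyticity. We assume $z_\mu\neq0$ at $S=1$.

We call \eqref{general} ghost-free if its reduced Hamiltonian is linear in the lapses. If it is, Section~\ref{sec:secondary} supplies the secondary constraint. If it is not, the lapse equations generically fix $N/\N$ and the extra constraint is lost.

The result is that \emph{$Q_2$ has a ghost-free completion if and only if}
\be
z_\mu=\frac{1}{a+b\lambda_\mu}\,\frac{\pd}{\pd\lambda_\mu}\sum_{n=1}^Du_n\sigma_n(\lambda)
\label{z}
\ee
\emph{for constants $a$, $b$, $u_n$ with $a+b\neq0$, and there is a constant $c$ such that}
\be
b\,u_n+a\,u_{n+1}=c\,\beta_n\,,\qquad n=1,\dots,D-1\,.
\label{match}
\ee
\emph{Moreover, $Q_2$ is ghost-free with no higher terms if and only if $c=0$.}

\medskip
\noindent\emph{Necessity.} We will twice use an elementary fact. If $P$ and $B\neq0$ are affine (of degree at most one) in a variable $y$, then
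\be
\pd_y^2\left(P^2/B\right)=2B\left[\pd_y(P/B)\right]^2 .
\label{affine}
\ee
So if $P^2/B$ is also affine, $P/B$ is independent of $y$.

At a point, choose data with $\cR_i=-J_i$, and move the relative shift into $\g$:
\be
g=\eta\,,\qquad d\bar s^2=-\lambda_0^2dt^2+\sum_i\lambda_i^2(dx^i+\nu^idt)^2\,.
\ee
Ghost-freedom requires that
\be
{\cal E}=\mathop{\rm ext}_{\dot\phi,\,\nu^i}\left[\pi\dot\phi+V+Q_2+Q_4+\cdots\right]
\ee
be affine in $\lambda_0$, at each order in $\pi$ and $\pd_i\phi$.

First take $\pi=0$. By time reversal the extremum is at $\dot\phi=\nu^i=0$, so $z_i$ and $f_{ij}$ are affine in $\lambda_0$. By permutation symmetry, and since $D\geq3$, every $z_\mu$ and $f_{\mu\nu}$ is affine in each eigenvalue whose label it does not carry.

Next, the $\pi^2$ term of ${\cal E}$ is $\pi^2/2z_0$, so $1/z_0$ is affine in $\lambda_0$. We can write
\be
z_0=\frac{z_*}{1+r\,(\lambda_0-1)}\,,
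\ee
with $z_*$ and $r$ functions of the $\lambda_i$. Expanding in $\lambda_0-1$ shows that $z_*$, $z_*r$ and $z_*r^2$ are affine in each $\lambda_i$, so $r$ is constant by \eqref{affine}. The function $z_*$ is symmetric and affine in each argument, and is thus a combination of elementary symmetric polynomials. This proves \eqref{z}.

Condition \eqref{match} arises at fourth order. Let the spatial gradient point along $x^1$, so that only $\nu\equiv\nu^1$ is sourced. Denote $(\lambda_2,\dots,\lambda_{D-1})$ by $\lambda_\perp$, and define $\tau=\lambda_0+\lambda_1$ and
\be
(B,X,Y)=\sum_{n=1}^{D-1}(\beta_n,u_n,u_{n+1})\,\sigma_{n-1}(\lambda_\perp)\,,\qquad P=bX+aY\,.
\ee
Then
\be
z_0=\frac{X+Y\lambda_1}{a+b\lambda_0}\,,\qquad z_1=\frac{X+Y\lambda_0}{a+b\lambda_1}\,.
\ee
At leading order $\dot\phi=\pi/z_0$. The variables $\omega_0=\dot\phi/(a+b\lambda_0)$ and $\omega_1=\pd_1\phi/(a+b\lambda_1)$ are therefore independent of $\lambda_0$ at fixed canonical data.

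The $01$ block of $S$ has determinant $\lambda_0\lambda_1$ and trace $\sqrt{\tau^2-\lambda_1^2\nu^2}$, which gives the $\nu$ dependence of $V$. For $Q_2=\frac12Z^{\mu\nu}\pd_\mu\phi\pd_\nu\phi$, the matrix $Z^\mu{}_\nu$ commutes with $S^2$, and $(S^2)^0{}_1=-\lambda_1^2\nu$. To first order in $\nu$ this gives $Z^{01}=-\lambda_1^2\nu\,(z_0-z_1)/(\lambda_0^2-\lambda_1^2)$. The relevant terms containing $\nu$ are then
\be
-\frac{B\lambda_1^2}{2\tau}\,\nu^2+\frac{\lambda_1^2\,\omega_0\omega_1\,(P+bY\tau)}{\tau}\,\nu\,.
\ee
Corrections to $\dot\phi$ do not contribute at fourth order, by stationarity. Extremizing over $\nu$, we find
\be
{\cal E}_4=Q_4+\frac{\lambda_1^2\,\omega_0^2\omega_1^2\,(P+bY\tau)^2}{2B\tau}\,.
\ee
This is affine in $\lambda_0$ only if
\be
\left.\frac{\pd^2Q_4}{\pd\lambda_0^2}\right|_{\omega}=-\frac{\lambda_1^2\,\omega_0^2\omega_1^2}{\tau^3}\;\frac{P^2}{B}\,.
\label{quartic}
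\ee
The left side involves only $f_{00}$, $f_{01}$ and $f_{11}$, which are affine in each of the $\lambda_\perp$. So $P^2/B$ is too, and \eqref{affine} gives $P=cB$ with $c$ constant. Comparing coefficients of $\sigma_{n-1}(\lambda_\perp)$ gives \eqref{match}. If $Q_4=0$, then \eqref{quartic} forces $c=0$.

\medskip
\noindent\emph{Sufficiency.} For $c=0$, the solution of \eqref{match} is $u_n\propto a^{D-n}(-b)^{n-1}$, so
\be
z_\mu\propto\frac{\prod_{\nu\neq\mu}(a-b\lambda_\nu)}{a+b\lambda_\mu}=\frac{\det(a-bS)}{a^2-b^2\lambda_\mu^2}\,.
\label{czero}
\ee
Here $a\neq b$, since $z_\mu\neq0$ at $S=1$. This is \eqref{Lm} with $\alpha=-b/a$ if $|b|<|a|$, and its mirror image otherwise. It is ghost-free as it stands.

For $c\neq0$ we use an auxiliary extra dimension, extending the construction of \cite{DBI1,DBI2}. Exchanging the metrics sends $(a,b,u_n,\beta_n)$ to $(b,a,u_{D+1-n},\beta_{D-n})$ and preserves \eqref{z} and \eqref{match}. We may thus assume $b\neq0$, and scale to $b=1$. Suppose first that $c>0$ and $a\neq0$. Define two $y$-independent metrics in $D+1$ dimensions,
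\be
g_{\mu\nu}dx^\mu dx^\nu+dy^2\,,\qquad \g_{\mu\nu}dx^\mu dx^\nu+\left(a\,dy+\sqrt c\,d\phi\right)^2 .
\label{KK}
\ee
Let $\mathbb S$ be their square root matrix, on the branch equal to ${\rm diag}(S,a)$ at $d\phi=0$, and take
\be
L=-\frac{\sqrt{-g}}{c}\,\sum_{n=1}^Du_n\,\sigma_n(\mathbb S)\,.
\label{completion}
\ee

At $d\phi=0$ we have $\sigma_n(\mathbb S)=\sigma_n(S)+a\,\sigma_{n-1}(S)$. By \eqref{match}, this reproduces $V$ up to the two cosmological constants, which can be adjusted freely. For a gradient along the direction $\mu$, the $\mu y$ block of $\mathbb S$ has determinant $a\lambda_\mu$, and the square of its trace is $(\lambda_\mu+a)^2+c\,x_\mu$. Expanding in $x_\mu$ reproduces \eqref{z}.

The metrics \eqref{KK} have lapses $N$ and $\N$, and their spatial parts contain only canonical variables. At $\N^i=0$, the velocity $\dot\phi$ enters only through the extra component of the relative shift, $w^y=-\sqrt c\,\dot\phi/a$. The term $\pi\dot\phi$ in the Legendre transform is then of the form $w^y{\cal P}_y$. Eliminating $\dot\phi$ and $w^i$ is exactly the problem \eqref{shift} in $D+1$ dimensions, so the result is linear in the lapses.

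Finally, linearity in the lapses is equivalent to the vanishing of the Hessian determinant of $L$ with respect to $(N,w^i,\dot\phi)$. The Taylor coefficients of \eqref{completion} in $\pd\phi$ are polynomial in $c$ and analytic in $a$ for $a\neq-1$. The determinant vanishes for $c>0$ and $a\neq0$, so it also vanishes for $c<0$ and for $a=0$. This completes the proof.

\medskip
For each ratio $b/a$, the solutions $(u_n,c)$ of \eqref{match} form a two-dimensional space. After normalizing $\phi$, we have a two-parameter family of kinetic terms for every potential. The DBI scalar of \cite{DBI1,DBI2} lies at $a=0$.

The composite metric has $a=1$, $b=\alpha$ and $u_n=\alpha^{n-1}$, and \eqref{match} becomes $2\alpha^n=c\beta_n$. For $\alpha\neq0$ it can therefore be completed only when the potential is a multiple of $\det(e+\alpha\e)$, up to cosmological constants. For any other potential the ghost survives every choice of $Q_4,Q_6,\dots$. The metric and unconstrained vielbein formulations examined in \cite{dRHR,dRT} are two such choices.

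The composite coupling can nevertheless be matched to first order in $S-1$ for any potential, provided $\alpha\neq\pm1$. Set $a=1$ and $b=\alpha$. To this order $z_\mu$ depends only on the values of $(X,Y)$ at $\lambda_\perp=1$. The solution with $c=0$ has $(X,Y)\neq0$ and $P=0$, while one with $c\neq0$ has $P\neq0$. A combination of the two gives any desired $(X,Y)$.

\section{Generalizations}

In massive gravity, $\g$ is a fixed metric and the terms $\bar\cR$, $\bar\cR_i$ are absent. The function $\cC$ is unchanged. It does not contain the momentum of $\bar\gamma$, so \eqref{CC} still holds. The condition $\dot\cC\approx0$ is then independent of $N$, and is again a secondary constraint.

Several matter sectors with different values of $\alpha$ can be present at once. Their Hamiltonians \eqref{Hm} add, which only changes ${\cal P}_i$, $\cD_i$ and $\hat\beta_n$ in \eqref{Hfull}.

The uniqueness of \eqref{Lm} extends to a Maxwell field in $D\geq4$. A parity-even quadratic Lagrangian is specified by the coefficients $z_{\mu\nu}(\lambda)$ of $(F_{\mu\nu})^2$, which we take to be analytic and non-zero at $S=1$. Keep only the component $A_y$ along one spatial eigendirection, with no dependence on $y$. This truncation is consistent, because of the symmetry $y\to-y$, $A\to-A$. It gives a purely quadratic scalar theory in $D-1$ dimensions, so $z_{\mu y}$ has the form \eqref{czero}, with $b/a$ and the normalization possibly depending on $\lambda_y$. Symmetry under $\mu\leftrightarrow y$ makes $b/a$ constant and gives
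\be
z_{\mu\nu}\propto\frac{\det(a-bS)}{(a^2-b^2\lambda_\mu^2)(a^2-b^2\lambda_\nu^2)}\,,
\ee
which is the gauge kinetic term of \eqref{Lm} or of its mirror image.

For multi-gravity, let the metrics $g_I$ sit at the vertices of a tree, with a potential \eqref{pot} and a separate matter sector \eqref{Lm} on each link. Choose a root, and use its shift and the relative shifts of the links as variables. Each relative shift appears in the Hamiltonian of its own link, and otherwise only linearly, multiplying the total momentum density of the subtree beyond that link. Section~\ref{sec:coupling} applies link by link and gives one constraint $\cC_I$ for each lapse.

Equation \eqref{Sigma2} now has one square bracket for each metric, and the same steps give $\{\cC_I[\xi],\cC_J[\zeta]\}\approx\int\xi\zeta\,\Omega_{IJ}$ with $\Omega_{IJ}$ antisymmetric. Changing the root alters the $\cC_I$ only by terms that vanish with $\cD_i$, and so does not affect these weak brackets. If $I$ and $J$ are not adjacent, place the root between them. Then $\cC_I$ and $\cC_J$ share only the spatial metric of the root, and they commute. Thus $\Omega_{IJ}$ is supported on the links. Solving $\dot\cC_I\approx\sum_J\Omega_{IJ}N_J\approx0$ from the leaves inward gives $\Omega_{IJ}\approx0$ on every link, which is one secondary constraint for each massive graviton.

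\section{Outlook}

Scalars and gauge fields can have kinetic terms involving both metrics, with any dRGT potential, without bringing back the Boulware-Deser ghost at any order. This does not conflict with the uniqueness arguments of \cite{Huang,Heis,MN}, which require one effective metric to serve for general matter, including its vacuum energy. In \eqref{Lm} the volume element is not that of $h$, and the proof uses the quadratic dependence on the velocities.

Our results are classical. Matter loops are expected to generate $\sqrt{-h}=\sqrt{\rho_+\rho_-}$, which is not a dRGT potential, and the scale at which this detuning matters remains to be found. We have not constructed a double coupling for fermions. Nor does a count of constraints establish the stability of the remaining modes on a given background. Cosmological solutions of \eqref{Lm} and \eqref{completion} would be a natural place to test this.

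\end{document}
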